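\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Concentration of Multilinear Functions of the Ising Model\\ at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case concentration of multilinear functions of the Ising model at every temperature, for couplings of either sign and any external field. Fix bounds on the magnitudes of the couplings, and let $M$ be the magnetization of the zero-field ferromagnet that attains them. The largest $L^p$ fluctuation of a $d$-linear function of the centered spins, with coefficients in $[-1,1]$, equals $\|M^d/d!\|_p$ up to a factor $C^d$, where $C$ is universal. Under Dobrushin's condition this gives the optimal form, in all its parameters, of a theorem of Daskalakis, Dikkala and Kamath. We also find the best constant in the exponent of that theorem. On lattices our bounds cover the whole subcritical phase and the critical point.
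\end{abstract}

\section{Introduction}

An \emph{Ising model} on a set $V$ of $n$ nodes is a random vector $X\in\{\pm1\}^V$ with
\[
\Pr[X=x]\ \propto\ \exp\Big(\sum_{v}g_vx_v+\sum_{\{u,v\}}\theta_{uv}x_ux_v\Big).
\]
The real numbers $\theta_{uv}$ are its couplings, and $g\in\R^V$ is its external field. Many statistics used to test such models are $d$-linear functions
\[
f_a(x)=\sum_{U\subseteq V:\,|U|=d}a_U\prod_{u\in U}x_u,\qquad \|a\|_\infty\le1,
\]
evaluated at the centered spins $\bar X=X-\E X$. When there is no external field, $\bar X=X$.

Call the model \emph{$\eta$-high temperature} if it satisfies Dobrushin's condition $\max_v\sum_{u\neq v}\tanh|\theta_{uv}|\le1-\eta$. For such models with $\eta>0$ and $g=0$, Daskalakis, Dikkala and Kamath~\cite{DDK17} proved that
\begin{equation}\label{eq:ddk}
\Pr\big[|f_a(X)-\E f_a(X)|>r\big]\le2\exp\Big(-\frac{\eta\,r^{2/d}}{C_d\,n\log n}\Big)
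\qquad\text{for }r\ge C_d\,(n\log^2n/\eta)^{d/2}.
\end{equation}
The logarithms were later removed~\cite{GSS19,AKPS19}, with constants depending on $d$ and $\eta$. This leaves the question of the true dependence on the degree and the temperature, and of what replaces~\eqref{eq:ddk} when the temperature is not high.

We answer both questions with one formula. Fix numbers $\beta_{uv}\ge0$, and call $X$ \emph{$\beta$-bounded} if $|\theta_{uv}|\le\beta_{uv}$ for all $u,v$. The field is unrestricted, and every model is $\beta$-bounded for $\beta=|\theta|$. Let $X^+$ be the model with couplings $\beta$ and no field, and let $M=\sum_vX^+_v$ be its magnetization.

\begin{theorem}\label{thm:intro}
There is a universal constant $c>0$ such that for every $\beta$, every $1\le d\le n$ and every $p\ge2$,
\[
\frac{(c\,\|M\|_{dp})^d}{d!}\ \le\ \sup_{X,\,a}\big\|f_a(\bar X)-\E f_a(\bar X)\big\|_p\ \le\ \frac{(32\,\|M\|_{dp})^d}{d!}.
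\]
The supremum is over all $\beta$-bounded Ising models $X$ and all $a$ with $\|a\|_\infty\le1$.
\end{theorem}

The two inequalities are proved in Theorems~\ref{thm:upper} and~\ref{thm:lower}. The first of these also compares the tail of $f_a(\bar X)$ directly with the tail of $M$. We comment on consequences and refinements.

\begin{itemize}
\item Under Dobrushin's condition, with any field, we obtain the tail bound
\[
\exp\Big(2d-c\max\Big\{\frac{\eta\,(d!\,r)^{2/d}}{n},\ \frac{(d!\,r)^{4/d}}{n^3}\Big\}\Big)
\]
with $c$ universal. It remains valid at $\eta=0$, and the corresponding moment bound is optimal in $n$, $d$, $p$ and $\eta$ simultaneously. For fixed $d$ and $r\gg(n/\eta)^{d/2}$, the best constant in front of the first term is $1/2$. See Theorem~\ref{thm:dobrushin}.

\item On a lattice, the radius $n^{d/2}$ and the tail $\exp(-c_d\,r^{2/d}/n)$ persist at every temperature above the critical one, for all signs and fields. At the critical temperature of the square lattice we get radius $n^{15d/16}$ and tail $\exp(-c_d\,r^{16/d}/n^{15})$. See Corollary~\ref{cor:lattice}.

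\item The finer inequality of~\cite{AKPS19}, which uses tensor norms in place of $\|a\|_\infty$, holds for every Ising model once the term of order $k$ is multiplied by $\chi^{k/2}$. Here $\chi$ is the susceptibility of $X^+$. See Theorem~\ref{thm:tensor}.

\item Theorem~\ref{thm:intro} describes the worst case for given coupling magnitudes. A particular model or polynomial may concentrate better. In particular, our bounds do not see the cancellations in mean-field spin glasses.
\end{itemize}

\subsection{Related Work}

Gheissari, Lubetzky and Peres~\cite{GLP18} obtained a bound similar to~\eqref{eq:ddk} independently of~\cite{DDK17}. G\"otze, Sambale and Sinulis~\cite{GSS19} removed the logarithms. The closest earlier work is that of Adamczak, Kotowski, Polaczyk and Strzelecki~\cite{AKPS19}, who proved an analogue of Lata{\l}a's Gaussian chaos estimate~\cite{Lat06}. They assume $\max_v\sum_u|\theta_{uv}|\le1-\eta$ and a bounded field, and their constants depend on $d$, $\eta$ and the field bound.

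The proofs in~\cite{GSS19,AKPS19} start from a logarithmic Sobolev inequality. Such inequalities are also known under a spectral condition~\cite{BB19} and for ferromagnets up to criticality~\cite{BD24}. This route gives tails with the power $r^{2/d}$, on a scale set by the log-Sobolev constant. It does not give the powers $r^{4/d}$ and $r^{16/d}$ above. Our proofs use neither a functional inequality for $X$ nor the Glauber dynamics.

We borrow several ideas. The comparison with the ferromagnet $X^+$ appears in~\cite{DDK17}, where it bounds expectations at zero field. Lemma~\ref{lem:influence} is the inequality of Ding, Song and Sun~\cite{DSS23}, whose induction we carry out with signed couplings; see~\cite{ABBD26,Ho26} for other proofs for ferromagnets. Bauerschmidt and Dagallier~\cite{BD24} already used that inequality to control a Gaussian smoothing of the model. Our transport map is the heat flow map of Kim and Milman~\cite{KM12}, whose Lipschitz constant was studied in~\cite{MS23}. Section~\ref{sec:refine} adapts arguments of Borell~\cite{Bor78} and of Adamczak and Wolff~\cite{AW15}.

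\subsection{Organization}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}. Section~\ref{sec:refine} contains the sharp constant and the tensor norm bound. Section~\ref{sec:apps} treats Dobrushin's condition and lattices.

\section{Preliminaries}\label{sec:prelim}

Absolute values and inequalities of vectors and matrices are entrywise. We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\bar Z=Z-\E Z$. The all-ones vector is $\one$, and $\one_v$ is the indicator vector of $v$. The function $f_a$ with all $a_U=1$ is denoted $\el_d$.

Let $m(g)$ be the mean vector of the model with couplings $\theta$ and field $g$. Let $\mu(h)$ be the mean vector of the ferromagnet with couplings $\beta$ and field $h\ge0$. The Jacobians of $m$ and $\mu$ are the covariance matrices of these models. Put
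\[
\Sigma=\nabla\mu(0)=\Cov(X^+),\qquad \cM(t)=\sum_v\mu_v(t\one)=\frac{d}{dt}\log\E e^{tM}.
\]

\begin{lemma}[Griffiths and GHS inequalities~\cite{FV17,GHS70}]\label{lem:classical}
In a ferromagnet with field $h\ge0$, products of spins have nonnegative means and nonnegative covariances. Hence their means are nondecreasing in every coupling and field. Moreover, each entry of $\nabla\mu(h)$ is nonincreasing in every coordinate of $h\ge0$.
\end{lemma}

Since $\mu(0)=0$, it follows that for all $\tau,h\ge0$,
\begin{equation}\label{eq:concave}
\mu(h)\le\mu(\tau+h)\le\mu(\tau)+\nabla\mu(\tau)h,\qquad \nabla\mu(\tau)\,\tau\le\mu(\tau)\le\Sigma\tau .
\end{equation}
The function $\cM$ is concave on $[0,\infty)$ and increases from $0$ to $n$.

\begin{lemma}[Gaussian facts~\cite{BGH01,Pis86,Led01}]\label{lem:gauss}
Let $G,G'$ be independent $N(0,\Lambda)$ vectors, with $\Lambda$ positive definite, and let $\|x\|_\Lambda=\|\Lambda^{-1/2}x\|$. Let $\phi,\psi$ be $C^1$ functions with polynomially bounded gradients.
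\begin{enumerate}
\item[(a)] $\Cov(\phi(G),\psi(G))=\int_0^1\E\big\langle\Lambda\nabla\phi(sG+\sqrt{1-s^2}\,G'),\nabla\psi(G)\big\rangle\,ds$.
\item[(b)] $\|\phi(G)-\E\phi(G)\|_p\le\frac\pi2\|\langle\nabla\phi(G),G'\rangle\|_p$ for $p\ge1$.
\item[(c)] If $\Pr[G\in A]\ge1/2$, then the $\|\cdot\|_\Lambda$-distance from $G$ to $A$ exceeds $s$ with probability at most $e^{-s^2/2}$. In particular, its $L^q$ norm is at most $\sqrt q$ for $q\ge2$.
\end{enumerate}
\end{lemma}

\section{Concentration of Measure for $d$-linear Functions}\label{sec:main}

\begin{theorem}\label{thm:upper}
Let $X$ be a $\beta$-bounded Ising model, and let $f_a$ be $d$-linear with $\|a\|_\infty\le1$.
\begin{enumerate}
\item[(i)] For $p\ge2$, $\ \|f_a(\bar X)\|_p\le(16\|M\|_{dp})^d/d!$.
\item[(ii)] If $t>0$, $\rho\ge\cM(t)$ and $t\rho\ge2d$, then $\Pr\big[|f_a(\bar X)|\ge(16\rho)^d/d!\big]\le e^{-t\rho}$.
\item[(iii)] If $\rho\ge2\|M\|_{2d}$, then $\Pr\big[|f_a(\bar X)|\ge(84\rho)^d/d!\big]\le\Pr\big[|M|\ge\rho\big]$.
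\end{enumerate}
The same statements hold for $f_a(\bar X)-\E f_a(\bar X)$, with $32$ and $168$ in place of $16$ and $84$.
\end{theorem}

\subsection{Overview of the Technique}

If there is no field and $p$ is an even integer, a short argument is available. Expand $f_a^p$ into monomials and apply the comparison $|\E\prod_{u\in U}X_u|\le\E\prod_{u\in U}X^+_u$ used in~\cite{DDK17}. This gives $\|f_a(X)\|_p\le\|M^d\|_p/d!$. In a field the comparison fails, and we must exploit the cancellation that centering produces.

We first add independent Gaussian noise to the spins. By multilinearity, this can only increase the moments of $f_a$. The noisy vector is the image of a Gaussian vector under a flow whose velocity is the mean of an Ising model in a shifted field. So we need to know how fast $m(g)$ varies with $g$.

The derivative of $m$ can be as large as $\Sigma$, and this bound alone would miss the lighter tails near criticality. The key step is to allow an additive error. For any $t>0$, up to an error $2\mu(t\one)$, the map $m$ is entrywise Lipschitz with the smaller matrix $\nabla\mu(t\one)$. The noisy vector is therefore a Lipschitz image of a Gaussian plus a bounded remainder. For the moment of order $p$, these two parts contribute $\sqrt{dp\,\cM(t)/t}$ and $\cM(t)$ per degree. They balance when $t\cM(t)=dp$, and then both have order $\|M\|_{dp}$.

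\subsection{Bounding the Influence of the External Field}

For $\theta=\beta$ and $h\ge0$, the following lemma is~\cite[Theorem 1.1]{DSS23}. The induction and the mixture decomposition in the proof come from that paper.

\begin{lemma}\label{lem:influence}
If $|\theta|\le\beta$, then $|m(g+h)-m(g-h)|\le2\mu(|h|)$ for all $g,h\in\R^V$.
\end{lemma}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the size of the support of $h$. The case $h=0$ is trivial. Otherwise, after replacing $h$ by $-h$ if necessary, there is a node $v$ with $b=h_v>0$. Let $h'=h-b\one_v$, and fix a node $o$.

Consider two models, with fields $g+h'+\alpha\one_v$ and $g-h'+\alpha'\one_v$. Let $y$ be the probability that $X_v=-1$ in the first, and $z$ the probability that $X_v=+1$ in the second. The map $(\alpha,\alpha')\mapsto(y,z)$ is a bijection from $\R^2$ to $(0,1)^2$, and for some constant $\kappa>0$,
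\[
k(y,z):=\sqrt{\frac{(1-y)(1-z)}{yz}}=\kappa\,e^{\alpha-\alpha'}.
\]
The conditional laws given $X_v$ do not depend on $\alpha,\alpha'$. Hence the difference of the two means of $X_o$ is an affine function $F_o(y,z)$. We record three bounds.

First, $k(y,z)=\kappa$ means that $\alpha=\alpha'$. The induction hypothesis for $h'$ then gives
\begin{equation}\label{eq:curve}
|F_o(y,z)|\le2\mu_o(|h'|)\qquad\text{whenever }k(y,z)=\kappa.
\end{equation}
Second, $F_v(y,z)=2(1-y-z)$. Taking $o=v$ and $y=z=1/(1+\kappa)$ in~\eqref{eq:curve} gives $\kappa\le\kappa_0$, where $\kappa_0$ denotes the odds of $X_v=1$ in the ferromagnet with field $|h'|$.

Third, let $\mu_o^*$ be the mean of $X_o$ in that ferromagnet given $X_v=1$. Then $|F_o(0,0)|\le2\mu_o^*$. This is clear for $o=v$. For $o\ne v$, the quantity $F_o(0,0)$ compares the models on $V\setminus\{v\}$ with fields $g_u\pm(h'_u+\theta_{uv})$. The bound follows from the induction hypothesis and Lemma~\ref{lem:classical}, since $|h'_u+\theta_{uv}|\le|h'_u|+\beta_{uv}$.

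Now let $(y,z)$ correspond to $(\alpha,\alpha')=(b,-b)$. Then $F_o(y,z)=m_o(g+h)-m_o(g-h)$ and $k(y,z)=\kappa e^{2b}$. By continuity, there is $s\in(\max\{y,z\},1)$ with $k(y/s,z/s)=\kappa$. The function
\[
H(y,z)=\sqrt{yz}+\sqrt{(1-y)(1-z)}=(1+k(y,z))\sqrt{yz}
\]
is concave on $[0,1]^2$ and attains its maximum $1$ at the origin. Therefore $H(y,z)\ge H(y/s,z/s)$, which gives
\[
s\ \ge\ \frac{1+\kappa}{1+\kappa e^{2b}}\ \ge\ \frac{1+\kappa_0}{1+\kappa_0e^{2b}}=:s_0 .
\]
Since $F_o(y,z)=sF_o(y/s,z/s)+(1-s)F_o(0,0)$ and $\mu_o^*\ge\mu_o(|h'|)$, we conclude that
\[
|F_o(y,z)|\le2s_0\,\mu_o(|h'|)+2(1-s_0)\mu_o^*=2\mu_o(|h|).
\]
The last equality holds because $e^{bx_v}$ is proportional to $1+(e^{2b}-1)1_{\{x_v=1\}}$.
\end{proof}

\subsection{Representing the Smoothed Model by a Gaussian Vector}\label{sec:transport}

Fix an auxiliary field $\tau\in(0,\infty)^V$, and define
\[
\delta=\mu(\tau),\qquad S=\nabla\mu(\tau),\qquad \lambda_v=\delta_v/\tau_v,\qquad \Lambda=\operatorname{diag}(\lambda_v),\qquad L=\exp\big(\tfrac12S\Lambda^{-1}\big).
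\]
Note that $\delta_v\ge\tanh\tau_v>0$. Lemma~\ref{lem:influence} and~\eqref{eq:concave} give
\begin{equation}\label{eq:coarse}
|m(g_1)-m(g_2)|\le2\delta+S|g_1-g_2|\qquad\text{for all }g_1,g_2\in\R^V .
\end{equation}
The matrix $S$ is symmetric, has nonnegative entries, and satisfies $S\tau\le\delta=\Lambda\tau$. Consequently $L\ge0$ and
\begin{equation}\label{eq:L}
L\delta\le\sqrt e\,\delta,\qquad \tau^{\top}L\le\sqrt e\,\tau^{\top},\qquad \|\Lambda^{-1/2}L\Lambda^{1/2}\|_{\rm op}\le\sqrt e .
\end{equation}
For the last bound, apply Schur's test to $\Lambda^{-1/2}S\Lambda^{-1/2}$ with the positive vector $\Lambda^{1/2}\tau$.

Let $W\sim N(0,\Lambda)$ be independent of $X$, and put $Y=X+W$. The coordinates of $W$ are independent and centered, so
\begin{equation}\label{eq:jensen}
\E[f(Y)\mid X]=f(X)\qquad\text{for every multilinear }f.
\end{equation}

\begin{lemma}\label{lem:transport}
There are a diffeomorphism $T$ of $\R^V$ and a smooth map $\Psi:\R^V\to\R^V$ such that $G=T^{-1}(Y)$ has law $N(0,\Lambda)$ and, everywhere on $\R^V$,
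\[
|T-\Psi|\le2\delta,\qquad |\partial_u\Psi_v|\le L_{vu}.
\]
In particular, $\|T-\Psi\|_\Lambda\le2\sqrt{\langle\tau,\delta\rangle}$, and $\Psi$ is $\sqrt e$-Lipschitz for the norm $\|\cdot\|_\Lambda$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $W$. For $s\in[0,1]$, the vector $sX+W$ has density $\pi_s(y)=\E\varphi(y-sX)$. Differentiating in $s$ gives $\partial_s\pi_s=-\operatorname{div}(\pi_sb_s)$, where
\[
b_s(y)=\frac{\E[X\varphi(y-sX)]}{\E[\varphi(y-sX)]}=m(g+s\Lambda^{-1}y).
\]
The second equality uses that $\Lambda$ is diagonal and $X_v^2=1$. The vector field $b_s$ is smooth, bounded and Lipschitz. So it generates a flow of diffeomorphisms $T_s$, with $T_0$ the identity. By Liouville's formula, $\pi_s(T_s(w))\det\nabla T_s(w)$ does not depend on $s$. Hence $T=T_1$ maps $N(0,\Lambda)$ to the law of $Y$.

Fix $w,w'$ and let $D(s)=|T_s(w)-T_s(w')|$. By~\eqref{eq:coarse},
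\[
D(s)\le D(0)+2\delta+\int_0^s s'\,S\Lambda^{-1}D(s')\,ds'.
\]
The matrix $S\Lambda^{-1}$ has nonnegative entries, so we may iterate this inequality. The result is $D(1)\le L(D(0)+2\delta)$. By~\eqref{eq:L},
\begin{equation}\label{eq:T}
|T(w)-T(w')|\le L|w-w'|+2\sqrt e\,\delta .
\end{equation}

We now apply McShane's extension formula to each coordinate:
\[
\Psi^0_v(w)=\sqrt e\,\delta_v+\inf_{w'}\big\{T_v(w')+(L|w-w'|)_v\big\}.
\]
Then $|\Psi^0(w)-\Psi^0(w')|\le L|w-w'|$, and $|\Psi^0-T|\le\sqrt e\,\delta$ by~\eqref{eq:T}. Since $\sqrt e<2$, we may take $\Psi$ to be the convolution of $\Psi^0$ with a smooth probability density of sufficiently small support. The last sentence of the lemma follows from $\delta_v^2/\lambda_v=\tau_v\delta_v$ and~\eqref{eq:L}.
\end{proof}

From now on we write $Z=\Psi(G)$, so that $|Y-Z|\le2\delta$.

\subsection{Bounding the Moments}

\begin{lemma}\label{lem:moments}
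Let $\tau=t\one$ with $t>0$. For $d\ge1$, $p\ge2$ and $\|a\|_\infty\le1$,
\[
\|f_a(\bar X)\|_p\le\|f_a(\bar Y)\|_p\le\frac1{d!}\Big(\sqrt{e\,dp\,\cM(t)/t}+4\cM(t)\Big)^d .
\]
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{eq:jensen} and Jensen's inequality.

Let $\mathcal P_k$ be the set of forms $P(z)=\sum_{v_1,\dots,v_k}A_{v_1\dots v_k}z_{v_1}\cdots z_{v_k}$ with all $|A_{v_1\dots v_k}|\le1$. Thus $\mathcal P_0=[-1,1]$, and $\partial_vP\in k\mathcal P_{k-1}$ for $P\in\mathcal P_k$. Put $q=dp$. We treat all degrees at once by defining
\[
N=\max_{1\le k\le d}\ \max_{P\in\mathcal P_k}\big\|\,|P(\bar Z)|^{1/k}\big\|_q .
\]
The maximum is finite and is attained, say at $k$ and $P$. Let $\ell=q/k\ge2$ and $\Phi=|P|^\ell$. The function $\Phi$ is $C^2$ and homogeneous of degree $q$, and $\E\Phi(\bar Z)=N^q$.

By Euler's identity, $q\Phi(z)=\sum_vz_v\partial_v\Phi(z)$. Apply Lemma~\ref{lem:gauss}(a) to each term, and then use Lemma~\ref{lem:transport}:
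\begin{align*}
qN^q=\sum_v\Cov\big(\Psi_v(G),\partial_v\Phi(\bar Z)\big)
&\le\sum_{u,v,w}\lambda_uL_{vu}L_{wu}\,\E|\partial_w\partial_v\Phi(\bar Z)|\\
&\le\frac{e\,\cM(t)}{t}\,\max_{v,w}\E|\partial_w\partial_v\Phi(\bar Z)|.
\end{align*}
In the last step we used $\sum_vL_{vu}\le\sqrt e$, from~\eqref{eq:L}, and $\sum_u\lambda_u=\cM(t)/t$. Next,
\[
|\partial_w\partial_v\Phi|\le\ell(\ell-1)|P|^{\ell-2}|\partial_vP||\partial_wP|+\ell|P|^{\ell-1}|\partial_w\partial_vP|.
\]
Take out a factor $k^2$ from the first product and $k(k-1)$ from the second. What remains of each is at most a product of powers of functions $|Q|^{1/j}$, with $Q\in\mathcal P_j$ and $1\le j\le k$, whose exponents sum to $q-2$. By H\"older's inequality,
\[
\E|\partial_w\partial_v\Phi(\bar Z)|\le\big(\ell(\ell-1)k^2+\ell k(k-1)\big)N^{q-2}=q(q-1)N^{q-2}.
\]
Therefore $N^2\le e\,q\,\cM(t)/t$.

It remains to pass from $Z$ to $Y$. Write $\bar Y=\bar Z+\xi$, where $|\xi|\le4\delta$. The form $d!f_a$ belongs to $\mathcal P_d$ and has a symmetric coefficient array. Hence
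\[
d!\,f_a(\bar Y)=\sum_{j=0}^d\binom dj\sum_{v_1,\dots,v_j}\xi_{v_1}\cdots\xi_{v_j}\,P_{v_1\dots v_j}(\bar Z),\qquad P_{v_1\dots v_j}\in\mathcal P_{d-j}.
\]
Since $(d-j)p\le q$, we have $\|P_{v_1\dots v_j}(\bar Z)\|_p\le N^{d-j}$. Since $\sum_v\delta_v=\cM(t)$, the triangle inequality gives $d!\|f_a(\bar Y)\|_p\le(N+4\cM(t))^d$.
\end{proof}

\subsection{Choosing the Auxiliary Field and Completing the Proof}

Let $\psi(t)=\log\E e^{tM}$. Let $\Pr_t$ be the law of the ferromagnet with field $t\one$; its density with respect to the law of $X^+$ is $\varrho=e^{tM-\psi(t)}$. For every $q>0$ there is a unique $t>0$ with $t\cM(t)=q$.

\begin{lemma}\label{lem:mag}
Let $t>0$, $R=\cM(t)$ and $q=tR\ge2$. Then $\psi(t)\le q$, the variance of $M$ under $\Pr_t$ is at most $R^2/q$, and
\[
R/e\le\|M\|_q\le\sqrt2\,R,\qquad \Pr\big[|M|\ge R/2\big]\ge e^{-2q}.
\]
\end{lemma}

\begin{proof}
The function $\psi'=\cM$ is concave, increasing and zero at the origin. Hence $q/2\le\psi(t)\le q$ and $\psi''(t)\le R/t=R^2/q$. For the same reason, $\psi(bt)\le\psi(t)+q(b^2-1)/2$ for $b\ge1$. It follows that
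\[
\log\|\varrho\|_b=\psi(bt)/b-\psi(t)\le q(b-1)/2 .
\]
Taking $b=q/(q-1)$ gives $R=\E[M\varrho]\le e\|M\|_q$. In the other direction, $|x|^q\le(q/(et))^qe^{t|x|}$, so $\E|M|^q\le2(R/e)^qe^{\psi(t)}\le2R^q$.

By Cantelli's inequality, $\Pr_t[M\ge R/2]\ge q/(q+4)\ge1/3$. By Cauchy--Schwarz and $\|\varrho\|_2^2\le e^q$, we get $\Pr[M\ge R/2]\ge e^{-q}/9$. The last claim follows because $M$ is symmetric and $2/9\ge e^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A=\sqrt e+4$, so that $eA<16$ and $2e^2A<84$. If $\rho\ge\cM(t)$ and $t\rho\ge2d$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:master}
\|f_a(\bar X)\|_{t\rho/d}\le(A\rho)^d/d!.
\end{equation}
Part (ii) follows by Markov's inequality. For (i), choose $t$ with $t\cM(t)=dp$ and take $\rho=\cM(t)$, which is at most $e\|M\|_{dp}$ by Lemma~\ref{lem:mag}.

For (iii), we may assume $2\rho<n$, because $d!|f_a(\bar X)|\le(2n)^d$ always holds. Choose $t$ with $\cM(t)=2\rho$, and put $q=2t\rho$. If $t_0\cM(t_0)=2d$, then $\cM(t_0)\le e\|M\|_{2d}<2\rho$. So $t>t_0$ and $q\ge2d$. By~\eqref{eq:master} with $2\rho$ in place of $\rho$, and Markov's inequality, the probability in (iii) is at most $e^{-2q}$. By Lemma~\ref{lem:mag}, this is at most $\Pr[|M|\ge\rho]$.

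Subtracting the mean at most doubles an $L^p$ norm, which gives the final sentence of the theorem.
\end{proof}

\subsection{The Moments of $M^d$ are Inherent}

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ such that for every $\beta$, $1\le d\le n$ and $p\ge2$, some $\beta$-bounded model satisfies $\|\el_d(\bar X)-\E\el_d(\bar X)\|_p\ge(c\|M\|_{dp})^d/d!$.
\end{theorem}

Independent uniform spins are $\beta$-bounded for every $\beta$. For them $\E\el_d(X)=0$ and
\begin{equation}\label{eq:indep}
\|\el_d(X)\|_p\ge\binom nd^{1/2}\ge\frac{(\sqrt{nd}/e)^d}{d!}.
\end{equation}
At scales larger than $\sqrt{nd}$, we use that $d!\,\el_d(x)$ behaves like $(\sum_vx_v)^d$.

\begin{lemma}\label{lem:twoevents}
Let $1\le d\le n$ and $R\ge48\sqrt{nd}$. Let $\xi$ be a random vector in $[-2,2]^V$, and let $s=\sum_v\xi_v$. If each of the events $|s|\le R/24$ and $|s|\ge R$ has probability at least $\alpha$, then
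\[
\Pr\big[|\el_d(\xi)-\E\el_d(\xi)|\ge(R/8)^d/d!\big]\ge\alpha .
\]
\end{lemma}

\begin{proof}
For complex $w$ we have $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$. Apply Cauchy's estimate to $\prod_v(1+z\xi_v)$ on the circle of radius $\omega=d/(|s|+2\sqrt{nd})$. This gives $|\el_d|\le\omega^{-d}\exp(\omega|s|+2n\omega^2)\le(e/\omega)^d$. On the first event, therefore, $d!|\el_d|\le(eR/12)^d\le(R/4)^d$.

On the second event we may assume $s\ge R$, by symmetry. Then $s\ge8\sqrt{nd}\ge8d$. We claim that $k\el_k\ge(s/2)\el_{k-1}>0$ for $1\le k\le d$, where $\el_0=1$. If this holds for all smaller indices, then $0<\el_{k-j}\le(2d/s)^{j-1}\el_{k-1}$ for $1\le j\le k$. Newton's identity now gives
\[
k\el_k=\sum_{j=1}^k(-1)^{j-1}\el_{k-j}\sum_v\xi_v^j
\ \ge\ \el_{k-1}\Big(s-2n\sum_{j\ge2}(4d/s)^{j-1}\Big)
\ \ge\ \el_{k-1}\Big(s-\frac{16nd}{s}\Big),
\]
which proves the claim. So $d!|\el_d|\ge(R/2)^d$ on the second event.

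The values of $d!\,\el_d$ on the two events are thus at least $(R/4)^d$ apart. Any constant is at distance at least $(R/8)^d$ from one of these two sets of values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=dp+1152$, choose $t$ with $t\cM(t)=q$, and put $R=\cM(t)$. By Lemma~\ref{lem:mag}, $R\ge\|M\|_{dp}/\sqrt2$. If $R<48\sqrt{nd}$, we use~\eqref{eq:indep}.

Otherwise, let $X$ have law $\Pr_t$ and take $\xi=\bar X$, so that $s=M-R$. By Chebyshev's inequality, $\Pr_t[|s|>R/24]\le576/q\le1/2$. By symmetry of $X^+$ and Cauchy--Schwarz,
\[
\tfrac14\le\Pr[M\le0]^2\le\E[\varrho^{-1}]\ {\Pr}_t[M\le0]=e^{2\psi(t)}\,{\Pr}_t[M\le0].
\]
Hence $\Pr_t[|s|\ge R]\ge e^{-2q}/4$, and Lemma~\ref{lem:twoevents} applies with $\alpha=e^{-2q}/4$. The $L^p$ norm in question is at least $\alpha^{1/p}(R/8)^d/d!$. Since $dp\ge2$, we have $\alpha^{1/p}\ge c_1^d$ for a universal $c_1>0$.
\end{proof}

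\section{Two Refinements}\label{sec:refine}

\subsection{The Best Constant in the Exponent}

\begin{theorem}\label{thm:sharp}
For every $d\ge1$ and $\ve\in(0,1)$ there is $K=K(d,\ve)$ with the following property. Let $X$ be $\beta$-bounded, $\|a\|_\infty\le1$ and $\sigma^2=\Var(M)$. Then for all $\rho\ge K\sigma$,
\[
\Pr\big[|f_a(\bar X)-\E f_a(\bar X)|\ge\rho^d/d!\big]\le\exp\Big(-(1-\ve)\frac{\rho^2}{2\sigma^2}\Big).
\]
\end{theorem}

The proof shows that large values of $f_a$ come from a bounded number of linear statistics. For these, the sharp constant follows from Lemma~\ref{lem:influence}.

\begin{proof}
Fix $\zeta\in(0,1)$. Below, $K_1,K_2,K_3$ depend only on $d$ and $\zeta$.

\emph{Normalization.} Let $\chi_v=\sum_u\Sigma_{uv}$, so that $\sum_v\chi_v=\sigma^2$. Take $\tau=t\one$. Then $\lambda_v\le\chi_v$, and $\lambda_v\to\chi_v$ as $t\to0$. Choose $t$ so small that $t\cM(t)\le1$ and $\chi_v\le(1+\zeta)\lambda_v$ for all $v$. Put $\hat X=\Lambda^{-1/2}\bar X$ and $\hat Y=\Lambda^{-1/2}\bar Y$, and write
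\[
P(y)=\sigma^{-d}\,d!\,f_a(\Lambda^{1/2}y)=\langle B,y^{\otimes d}\rangle
\]
with $B$ symmetric. Since $\sum_v\lambda_v\le\sigma^2$, we have $\|B\|\le1$.

Letting $h\to0$ in Lemma~\ref{lem:influence} shows that $|\nabla m|\le\Sigma$ in every field. Thus $\langle x,\nabla m\,x\rangle\le\sum_v\chi_vx_v^2$ in every field. Integrating twice, we get $\E e^{\langle z,\hat X\rangle}\le e^{(1+\zeta)\|z\|^2/2}$. Combined with $x_+^q\le(q/(es))^qe^{sx}$ for $s^2=q/(1+\zeta)$, this gives
\begin{equation}\label{eq:linear}
\|\langle z,\hat X\rangle_+\|_q\le\sqrt{(1+\zeta)q/e}\qquad\text{for unit vectors }z.
\end{equation}

\emph{Reduction to bounded rank.} View $B$ as a linear map from $\R^V$ to $(\R^V)^{\otimes(d-1)}$. Let $\Pi$ be the orthogonal projection onto the span of its right singular vectors with singular value above $\zeta$. The rank of $\Pi$ is at most $\zeta^{-2}$. Replacing $\xi$ by $\Pi\xi$ in one slot at a time gives
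\begin{equation}\label{eq:rank}
|P(\xi)|\le\|\Pi\xi\|^d+d\zeta\|\xi\|^d\qquad\text{for all }\xi\in\R^V.
\end{equation}

\emph{A typical set.} We have $\cM(t)/t\le\sigma^2$, and hence $\cM(t)\le\sigma$. Each partial derivative of $f_a$ of order $k<d$ is $(d-k)$-linear with coefficients in $[-1,1]$. By Lemma~\ref{lem:moments}, its value at $\bar Y$ has $L^2$ norm $O_d(\sigma^{d-k})$. Therefore $\E\|\nabla^kP(\hat Y)\|^2=O_d(1)$ for $0\le k<d$. Also $\E\|\Pi\hat Y\|^2\le3\zeta^{-2}$. So for a suitable $K_1$, the closed set
\[
A=\big\{y:\ \|\Pi y\|\le K_1\ \text{ and }\ \|\nabla^kP(y)\|\le K_1\text{ for }0\le k<d\big\}
\]
contains $\hat Y=\Lambda^{-1/2}(T(G)-\E X)$ with probability at least $1/2$.

Let $D_0$ be the $\|\cdot\|_\Lambda$-distance from $G$ to the preimage of $A$ under $w\mapsto\Lambda^{-1/2}(T(w)-\E X)$, and let $D=2D_0+4$. By Lemma~\ref{lem:gauss}(c), $\|D\|_q\le5\sqrt q$ for $q\ge2$. By Lemma~\ref{lem:transport}, we can write $\hat Y=y+\xi$ with $y\in A$ and $\|\xi\|\le D$. Taylor's formula at $y$ and~\eqref{eq:rank} give
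\[
|P(\hat Y)|\le(\|\Pi\hat Y\|+K_1)^d+d\zeta D^d+eK_1D^{d-1}.
\]

\emph{Removing the noise.} Take conditional expectations given $X$ and use~\eqref{eq:jensen}. The vector $\hat Y-\hat X$ is standard Gaussian and independent of $X$. By Minkowski's inequality, the first term on the right contributes at most $(\|\Pi\hat X\|+K_2)^d$.

A $\zeta$-net of the unit sphere of the range of $\Pi$ has at most $K_3$ points, and $\|\Pi\hat X\|$ is at most $(1-\zeta)^{-1}$ times the maximum of $\langle z,\hat X\rangle_+$ over the net. With $q=dp$, we obtain from~\eqref{eq:linear}
\[
\|P(\hat X)\|_p\le\Big(\frac{K_3^{1/q}}{1-\zeta}\sqrt{(1+\zeta)q/e}+K_2\Big)^d+d\zeta(5\sqrt q)^d+eK_1(5\sqrt q)^{d-1}.
\]
The right side depends only on $d,\zeta,q$. Its ratio to $(q/e)^{d/2}$ tends to $1$ if we let first $q\to\infty$ and then $\zeta\to0$. Moreover, $\E P(\hat X)=\E P(\hat Y)=O_d(1)$. Hence, for all $q\ge q_0(d,\ve)$,
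\[
\|P(\hat X)-\E P(\hat X)\|_{q/d}\le\Big(\frac{q}{e(1-\ve)}\Big)^{d/2}.
\]
Markov's inequality with $q=(1-\ve)\rho^2/\sigma^2$ bounds the probability in the theorem by $e^{-q/2}$.
\end{proof}

\subsection{Bounds in Terms of Tensor Norms}

Let $\chi$ be the largest eigenvalue of $\Sigma$.

\begin{theorem}\label{thm:tensor}
There is a universal $C$ with the following property. Let $X$ be $\beta$-bounded, let $f$ be any multilinear polynomial of degree at most $d$, and let $p\ge2$. Let $\tau\in(0,\infty)^V$ satisfy $\langle\tau,\mu(\tau)\rangle\le p$, and define $\Lambda$ as in Section~\ref{sec:transport}. If $W_1,\dots,W_d$ are independent $N(0,\Lambda)$ vectors, then
\[
\|f(X)-\E f(X)\|_p\le\sum_{k=1}^dC^k\big\|\langle\E\nabla^kf(X),W_1\otimes\dots\otimes W_k\rangle\big\|_p .
\]
The same inequality holds with $N(0,\chi I)$ in place of $N(0,\Lambda)$.
\end{theorem}

\begin{proof}
Take the $W_i$ independent of $Y$, and let $\E'$ denote expectation over $Y$ alone. Recall that $Z$ is a function of $Y$. Put $F_k(y)=\langle\nabla^kf(y),W_1\otimes\dots\otimes W_k\rangle$, with $F_0=f$ and $F_k=0$ for $k>d$, and define
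\[
N_k=\|F_k(Y)\|_p,\qquad E_k=\|\E'F_k(Y)\|_p,\qquad D_k=\|F_k(Y)-\E'F_k(Y)\|_p .
\]
By~\eqref{eq:jensen}, $E_k$ is the $k$th norm on the right side of the theorem, and the left side is at most $D_0$.

A standard normal variable has $L^p$ norm of order $\sqrt p$. So there is a universal $C_1\ge1$ such that $|\langle b,\xi\rangle|\le C_1\|\langle b,W_1\rangle\|_p$ for all $b$, whenever $\|\xi\|_\Lambda\le2\sqrt p$. Applying this in one slot at a time gives $|\langle B,\xi^{\otimes j}\rangle|\le C_1^j\|\langle B,W_1\otimes\dots\otimes W_j\rangle\|_p$ for every tensor $B$. Since $\|Z-Y\|_\Lambda\le2\sqrt p$, Taylor's formula at $Y$ yields
\[
\|F_k(Z)-F_k(Y)\|_p\le\sum_{j\ge1}C_1^jN_{k+j}.
\]
Next, apply Lemma~\ref{lem:gauss}(b) to $F_k\circ\Psi$, conditionally on $W_1,\dots,W_k$. As $\Psi$ is $\sqrt e$-Lipschitz for $\|\cdot\|_\Lambda$,
\[
\|F_k(Z)-\E'F_k(Z)\|_p\le\frac{\pi\sqrt e}{2}\|F_{k+1}(Z)\|_p\le3\sum_{j\ge1}C_1^{j-1}N_{k+j}.
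\]
The two displays give $D_k\le\sum_{j\ge1}(C/3)^jN_{k+j}$ with $C=15C_1$.

Let $\mathcal S=\sum_{k\ge1}C^kN_k$. Since $N_k\le E_k+D_k$ and $\sum_{j\ge1}3^{-j}=1/2$, we have $\mathcal S\le\sum_{k\ge1}C^kE_k+\mathcal S/2$. Hence $D_0\le\mathcal S/3\le\sum_{k\ge1}C^kE_k$.

For the last claim, the Perron--Frobenius theorem, applied to each irreducible block of $\Sigma$, gives a positive vector $w$ with $\Sigma w\le\chi w$. Let $\tau$ be a small multiple of $w$. Then $\lambda_v\le\chi$ by~\eqref{eq:concave}. By Jensen's inequality, raising the variances of the $W_i$ to $\chi$ can only increase the right side.
\end{proof}

For a tensor $B$ of order $k$ and a partition $\mathcal I$ of $\{1,\dots,k\}$, let $\|B\|_{\mathcal I}$ be the supremum of $\langle B,\bigotimes_{I\in\mathcal I}x_I\rangle$ over unit tensors $x_I$ indexed by the blocks. Lata{\l}a~\cite{Lat06} proved that $\|\langle B,G_1\otimes\dots\otimes G_k\rangle\|_p\le C_k\sum_{\mathcal I}p^{|\mathcal I|/2}\|B\|_{\mathcal I}$ for independent standard Gaussian vectors and $p\ge2$. With Markov's inequality, Theorem~\ref{thm:tensor} therefore gives, for every Ising model,
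\[
\Pr\big[|f(X)-\E f(X)|\ge r\big]\le2\exp\bigg(-c_d\min_{1\le k\le d}\ \min_{\mathcal I}\Big(\frac{r}{\chi^{k/2}\|\E\nabla^kf(X)\|_{\mathcal I}}\Big)^{2/|\mathcal I|}\bigg).
\]
This is the inequality of~\cite[Theorem 2.2]{AKPS19} with both of its hypotheses removed, and $c_d$ depends only on $d$. Some linear function of $X^+$ with a unit coefficient vector has variance $\chi$. So a dimension-free inequality of this form holds for all $\beta$-bounded models exactly when $\chi$ stays bounded.

\section{Applications}\label{sec:apps}

In this section $\|a\|_\infty\le1$ and $\Delta=|f_a(\bar X)-\E f_a(\bar X)|$. To apply our results, we only need an upper bound on $\cM(t)$.

\subsection{Dobrushin's Condition}

\begin{theorem}\label{thm:dobrushin}
Let $\eta\in[0,1]$ and $1\le d\le n$. Let $X$ range over $\eta$-high temperature models with arbitrary fields.
\begin{enumerate}
\item[(i)] For all $\rho>0$,
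\[
\Pr\big[\Delta\ge(32\rho)^d/d!\big]\le\exp\Big(2d-\max\Big\{\frac{\eta\rho^2}{n},\frac{\rho^4}{6n^3}\Big\}\Big).
\]
\item[(ii)] For $p\ge2$, let $\rho_*=\min\{\sqrt{dpn/\eta},\ (dp)^{1/4}n^{3/4},\ n\}$. Then, for a universal $c>0$,
\[
(c\rho_*)^d/d!\ \le\ \sup_{X,\,a}\|\Delta\|_p\ \le\ (96\rho_*)^d/d!.
\]
The lower bound holds even if $X$ is required to have no field.
\item[(iii)] If $\eta>0$ and $\rho\ge K(d,\ve)\sqrt{n/\eta}$, then $\Pr[\Delta\ge\rho^d/d!]\le\exp(-(1-\ve)\eta\rho^2/(2n))$. For any fixed $d$, $\eta$, $\ve$ and $K$, this fails for large $n$ if $1-\ve$ is replaced by $1+\ve$, even without a field.
\end{enumerate}
\end{theorem}

We first bound the magnetization. The cavity inequality~\eqref{eq:cavity} below is known; see~\cite{CDKP22} and~\cite[Lemma 2.1]{Pei26}. The latter paper uses it to prove a similar cube root bound on graphs of bounded degree.

\begin{lemma}\label{lem:cavity}
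If $\max_v\sum_u\tanh\beta_{uv}\le1-\eta$ with $\eta\in[0,1]$, then $\cM(t)\le n\min\{t/\eta,(6t)^{1/3}\}$ for $t>0$.
\end{lemma}

\begin{proof}
Write $\gamma_{uv}=\tanh\beta_{uv}$, and work in the field $t\one$. Suppose that $X_v$ and $X_u$ have means $x_1$ and $x_2$ when the edge $uv$ is absent. After the edge is added, the mean of $X_v$ is $(x_1+\gamma_{uv}x_2)/(1+\gamma_{uv}x_{12})$, where $x_{12}\ge x_1x_2$ is the old mean of $X_uX_v$. So its $\artanh$ grows by at most $\artanh(\gamma_{uv}x_2)$. Adding the edges at $v$ one at a time and using Lemma~\ref{lem:classical}, we get
\begin{equation}\label{eq:cavity}
\artanh\mu_v\le t+\sum_u\artanh\big(\gamma_{uv}\,\mu_u^{-uv}\big),
\end{equation}
where $\mu_u^{-uv}\le\mu_u$ is the mean of $X_u$ with the edge $uv$ deleted.

Let $v$ maximize $\mu_v$, and put $y=\mu_v$ and $x=\artanh y$. Since $\artanh(\gamma y)\le\gamma x$, inequality~\eqref{eq:cavity} gives $x\le t+(1-\eta)x$. Thus $y\le t/\eta$.

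For the cube root bound, suppose first that $\gamma_{uv}\le1/2$ for all $u$. The power series of $\artanh$ gives $\artanh(\gamma y)\le\gamma y+\gamma^3(x-y)$. Hence $x\le t+y+(x-y)/4$, and so $y^3\le3(x-y)\le4t$.

Otherwise $\gamma=\gamma_{vw}>1/2$ for some $w$. Applying~\eqref{eq:cavity} at $w$, in the graph without $vw$, gives $\artanh\mu_w^{-vw}\le t+(1-\gamma)x$. Hence $x\le(1+\gamma)(t+(1-\gamma)x)$, and so $y^3\le x\le(1+\gamma)t/\gamma^2\le6t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dobrushin}]
\emph{Upper bounds.} Take $\beta=|\theta|$. For (i), let $t=\max\{\eta\rho/n,\rho^3/(6n^3)\}$. Then $\cM(t)\le\rho$ by Lemma~\ref{lem:cavity}. If $t\rho\ge2d$ we apply Theorem~\ref{thm:upper}(ii), and otherwise the bound is trivial.

For (ii), put $q=dp$. If $t\cM(t)=q$, then Lemma~\ref{lem:cavity} gives $\cM(t)\le6^{1/4}\rho_*$. By Lemma~\ref{lem:mag},
\begin{equation}\label{eq:Mq}
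\|M\|_q\le3\rho_*,
\end{equation}
and Theorem~\ref{thm:upper}(i) applies. For (iii), use Theorem~\ref{thm:sharp} and $\Var(M)=\cM'(0)\le n/\eta$.

\emph{The lower bound in (ii).} Put $R=\rho_*/4$. If $R<48\sqrt{nd}$, use~\eqref{eq:indep}. Otherwise, take the zero-field model with all couplings equal to $(1-\eta)/(n+1)$. For $k\equiv n\pmod2$ let $\pi(k)=\Pr[M=k]$. For $0\le k\le n-2$ and $y=(k+1)/(n+1)$,
\[
\frac{\pi(k+2)}{\pi(k)}=\frac{1-y}{1+y}\,e^{2(1-\eta)y}.
\]
This ratio is at most $1$, and it is at least $\exp(-2\eta y-y^3)$ when $y\le1/2$. So for $|k|\le2R$,
\[
\pi(k)\ge\exp\big(-4\eta R^2/n-8R^4/n^3\big)\max\pi\ge e^{-q}\max\pi .
\]
By~\eqref{eq:Mq}, $\Pr[|M|\le24R]\ge1/2$, so $\max\pi\ge1/(50R)$. Each of the intervals $[-R/24,R/24]$ and $[R,2R]$ contains at least $R/48$ possible values of $M$. Thus Lemma~\ref{lem:twoevents} applies with $\xi=X$ and $\alpha=e^{-q}/2400$, and it gives the lower bound.

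\emph{Optimality in (iii).} Take the zero-field model with all couplings equal to $(1-\eta)/n$, and let $n\to\infty$. By the central limit theorem for the Curie--Weiss model~\cite{EN78}, $M/\sqrt n$ converges in law to $\Gamma\sim N(0,1/\eta)$. On $\{\pm1\}^V$ we have $M\el_k=(k+1)\el_{k+1}+(n-k+1)\el_{k-1}$. Therefore $d!\,\el_d(X)/n^{d/2}$ converges in law to $H_d(\Gamma)$, where $H_d$ is the monic Hermite polynomial. The means of these variables are bounded by some $b=b(d,\eta)$, by Theorem~\ref{thm:upper}(i) and~\eqref{eq:Mq}. So for $f_a=\el_d$,
\[
\liminf_{n\to\infty}\Pr\big[\Delta\ge(x\sqrt n)^d/d!\big]\ge\Pr\big[|H_d(\Gamma)|>x^d+b\big]=e^{-(1+o(1))\eta x^2/2}\qquad(x\to\infty).\qedhere
\]
\end{proof}

\subsection{Lattice Models up to the Critical Point}

Let $b_c$ be the critical coupling of the nearest-neighbor ferromagnet on $\mathbb Z^\nu$, $\nu\ge2$. Let $m_\infty(b,t)$ be its infinite-volume magnetization at coupling $b$ and field $t>0$. In each of the following cases there is $A=A(b,\nu)$ such that $m_\infty(b,t)\le At^{1/\gamma}$ for all $t>0$:
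\begin{itemize}
\item $\gamma=1$ if $b<b_c$, by finiteness of the susceptibility~\cite{ABF87} and~\eqref{eq:concave};
\item $\gamma=15$ if $b=b_c$ and $\nu=2$~\cite{CGN14};
\item $\gamma=3$ if $b=b_c$ and $\nu\ge5$~\cite{AF86}.
\end{itemize}

\begin{corollary}\label{cor:lattice}
In each of these cases there is $c=c(b,\nu)>0$ with the following property. Let $X$ be an Ising model on any $n$ sites of $\mathbb Z^\nu$, with nearest-neighbor couplings in $[-b,b]$ and an arbitrary field. Then for all $d\ge1$ and $r>0$,
\[
\Pr[\Delta\ge r]\le\exp\Big(2d-c\,\frac{(d!\,r)^{(\gamma+1)/d}}{n^{\gamma}}\Big).
\]
\end{corollary}

\begin{proof}
Let $\beta$ equal $b$ on lattice edges and $0$ elsewhere. By Lemma~\ref{lem:classical}, $\cM(t)\le n\,m_\infty(b,t)\le Ant^{1/\gamma}$. Apply Theorem~\ref{thm:upper}(ii) with $\rho=(d!\,r)^{1/d}/32$ and $t=(\rho/(An))^\gamma$. If $t\rho<2d$, the bound is trivial.
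\end{proof}

A boundary condition acts as an external field, so the corollary holds uniformly over boundary conditions.

\end{document}
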